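\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\II}{\mathcal I}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Faith's problem for semiartinian rings of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E50, 16E60, 03E45.}
\keywords{Dual Baer Criterion, $R$-projective module, semiartinian ring, Weak Diamond.}

\begin{abstract}
A ring $R$ is right testing if all $R$-projective right modules are projective. Trlifaj proved that non-perfect testing rings consistently exist. His examples are hereditary, of countable Loewy length, and of cardinality at most $2^{\aleph_0}$.

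We show that the Weak Diamond makes every right semiartinian ring of finite Loewy length with artinian primitive factors right testing, whatever its cardinality. Under V = L, this fails for Loewy length $\omega+1$, and without the condition on primitive factors it fails for length $2$. The Weak Diamond also gives the testing property for hereditary semiartinian regular rings of any Loewy length and any cardinality, provided their primitive factors are artinian and of cardinality at most $2^{\aleph_0}$. Finally, we settle Faith's problem for commutative hereditary rings of cardinality at most $2^{\aleph_0}$: the semiartinian ones are testing under the Weak Diamond, and the others are not testing in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A right module $M$ over a ring $R$ is \emph{$R$-projective} if the map $\Hom_R(M,R)\to\Hom_R(M,R/I)$ is onto for every right ideal $I$. Following \cite{AIPY}, we call $R$ \emph{right testing} if this condition forces $M$ to be projective, so that the dual of Baer's Criterion is valid. Faith \cite[p.~175]{F} asked for a description of these rings. They include the right perfect rings \cite{S}. Under Shelah's Uniformization Principle SUP, which is consistent with ZFC + GCH \cite{ES}, there are no others (see \cite{AIPY} and \cite[Lemma 1.7]{T3}).

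Put $\cc=2^{\aleph_0}$. Trlifaj \cite[Theorem 3.3]{T1} showed that under V = L, the non-perfect ring of eventually constant sequences over a field of cardinality $\le\cc$ is testing. He extended this in \cite{T2} and \cite{T3} to the \emph{small} rings. These are the semiartinian von Neumann regular rings with artinian primitive factors which have cardinality $\le\cc$, countable Loewy length, and countably generated layers above the socle. The hypotheses used in \cite[Theorem 3.2]{T3} are CH and the Weak Diamond $\Phi$. Those proofs treat a class of modules that is closed under submodules, so they can only apply to hereditary rings. Small rings are indeed hereditary \cite[Lemma 3.10]{T2}.

Our main result, Theorem \ref{main}, assumes only $\Phi$. Its first part says that every right semiartinian ring of finite Loewy length with artinian primitive factors is right testing. The ring need not be regular or hereditary, and neither its cardinality nor the size of its layers is restricted. In particular, the theorem of \cite{T1} holds over every field. The other parts concern infinite Loewy length. They cover all right hereditary semiartinian regular rings whose primitive factors are artinian of cardinality $\le\cc$. This class contains the small rings, as well as Boolean rings of arbitrarily large Loewy length.

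The proof passes from a factor ring $R/I$ to $R$. Once $M/MI$ is known to be projective over $R/I$, homomorphisms into $R/I$ extend to $M$ from many of its submodules. This replaces the injectivity used in \cite{T1,T2,T3}. Section \ref{zfc} contains the algebraic part of the argument, including a reduction of the size of the ring, and Section \ref{cons} the set-theoretic part.

One might hope that V = L makes all semiartinian regular rings testing. Section \ref{limits} disproves this, even for Boolean rings, and shows that the bounds in the first part of Theorem \ref{main} are sharp. There we also prove a converse in ZFC. Trlifaj \cite{T2} asked for the boundary between the rings that fail to be testing in ZFC and those for which the property is undecidable. Corollary \ref{boundary} determines it for commutative hereditary rings of cardinality $\le\cc$. We do not characterize all rings that are testing under V = L. Nor do we know whether the bound $\cc$ in Theorem \ref{main}(3) is needed.

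Modules are right modules, \emph{primitive} means right primitive, and \emph{regular}, when said of a ring, means von Neumann regular. Our general references are \cite{AF}, \cite{EM}, \cite{GT} and \cite{G}.

\section{Projectivity modulo ideals}\label{zfc}

We write $J(R)$ for the Jacobson radical and $(S_\alpha)$ for the right socle sequence of $R$. Thus $S_0=0$, $S_{\alpha+1}/S_\alpha=\Soc(R/S_\alpha)$, and unions are taken at limits. The ring is right semiartinian if $S_\alpha=R$ for some $\alpha$, and the least such $\alpha$ is its Loewy length. A homomorphism into a factor module $U/V$ \emph{lifts} if it factors through the projection $U\to U/V$.

Let $I$ be an ideal. If $M$ is $R$-projective, then $M/MI$ is $R/I$-projective. If $\kappa$ is infinite and $M/MI$ is a $\le\kappa$-generated projective $R/I$-module, then Eilenberg's trick gives a homomorphism
\begin{equation}\label{eil}
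q:F=R^{(\kappa)}\longrightarrow M\oplus R^{(\kappa)}\quad\text{which is an isomorphism modulo }I.
\end{equation}
For $X\subseteq\kappa$, we put $F_X=R^{(X)}\subseteq F$. We call $I$ \emph{pure} if $a\in aI$ for all $a\in I$. In that case $N\cap MI=NI$ for all modules $N\subseteq M$.

Every projective module is a direct sum of countably generated modules \cite{K}. We will also use the following standard facts about a regular ring (see \cite{K} and \cite[Chapters 1 and 2]{G}). All modules are flat, all ideals are pure, and the intersection of two finitely generated right ideals is finitely generated. Projective modules are direct sums of cyclic modules, and their finitely generated submodules are direct summands. Consequently, a countably generated module is projective if all its finitely generated submodules are.

The first lemma is a form of Sandomierski's argument \cite{S}.

\begin{lemma}\label{nil}
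Let $I$ be a nilpotent ideal of $R$. If $M$ is $R$-projective and $M/MI$ is projective over $R/I$, then $M$ is projective.
\end{lemma}
\begin{proof}
The map $q$ in \eqref{eil} is onto, since $I$ is nilpotent. Let $x\in\Ker q$, say $x\in F_X$ with $X$ finite. The composite $M\oplus R^{(\kappa)}\to F/FI\to F_X/F_XI$ lifts to a map $h$ into $F_X$. The endomorphism $hq\res F_X$ is the identity modulo $I$, so it is injective. Hence $x=0$, and $q$ is an isomorphism.
\end{proof}

The next one is a simple case of descent in the manner of Raynaud and Gruson \cite{RG}.

\begin{lemma}\label{descent}
Let $R_0\subseteq R$ be regular rings and $M$ an $R_0$-module. If $M\otimes_{R_0}R$ is projective over $R$, then $M$ is projective.
\end{lemma}
\begin{proof}
Since $R$ and $R/R_0$ are flat left $R_0$-modules, the functor $-\otimes_{R_0}R$ is exact and faithful. Decompose $M\otimes R$ into countably generated summands, and consider the submodules $M'\subseteq M$ such that $M'\otimes R$ is a sum of some of them. They are closed under sums. By a back-and-forth argument, each element of $M$ lies in a countably generated one. So $M$ is filtered by countably generated modules $N$ with $N\otimes R$ projective.

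Let $R_0^k/L$ be a finitely generated submodule of such an $N$. Then $(R_0^k/L)\otimes R$ is projective, so $L\otimes R$ is finitely generated. By faithfulness, so is $L$, whence $R_0^k/L$ is projective. Thus each $N$ is projective, and so is $M$.
\end{proof}

We will approach infinite Loewy length through countably many factor rings.

\begin{definition}
A \emph{Loewy cover} of a right semiartinian ring $R$ is a sequence of ideals $(I_n\mid n<\omega)$ such that each $R/I_n$ has finite Loewy length, and each simple module is annihilated by some $I_n$.
\end{definition}

\begin{lemma}\label{hered}
Each right hereditary semiartinian regular ring $R$ with artinian primitive factors has a Loewy cover.
\end{lemma}
\begin{proof}
For a non-zero principal right ideal $P$, let $\gamma(P)$ be the least $\gamma$ with $P\subseteq S_{\gamma+1}$. The projective module $P\cap S_{\gamma(P)}$ is a direct sum of non-zero principal right ideals. Fix such a decomposition, and call its terms the \emph{children} of $P$. Each child $P'$ has $\gamma(P')<\gamma(P)$.

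Starting from $R$, let $L_n$ be the direct sum of the descendants in the $n$th generation, so $L_0=R$. Each $L_n/L_{n+1}$ is semisimple. Hence, for $I_n=RL_n$, the ring $R/I_n$ has Loewy length $\le n$.

Let $\mathfrak p$ be a primitive ideal. As $R/\mathfrak p$ is artinian, the images of the $L_n$ in $R/\mathfrak p$ are constant from some $m$ on. By purity of $\mathfrak p$, the image of $L_n$ is the direct sum of the images of its terms. So for $n\ge m$, each term of $L_n$ not contained in $\mathfrak p$ has a child not contained in $\mathfrak p$. If $L_m\not\subseteq\mathfrak p$, this produces an infinite descending sequence of ordinals. Therefore $I_m\subseteq\mathfrak p$.
\end{proof}

\begin{lemma}\label{size}
Let $R$ be a semiartinian regular ring with a Loewy cover $(I_n)$, whose simple modules have cardinality $\le\cc$. Let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_0}=\lambda$. If $|\Soc R|\le\lambda$, then $|R|\le\lambda$.
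\end{lemma}
\begin{proof}
We first claim that a right ideal $L$ is finitely generated, provided that each countable subset of $L$ lies in a finitely generated submodule of $L$. This property passes to homomorphic images, and a semisimple module with the property is finitely generated. If the image of $L$ in $R/S_{k+1}$ is finitely generated, then its image in $R/S_k$ is semisimple modulo a finitely generated submodule, and hence is finitely generated. This proves the claim for rings of finite Loewy length.

In general, we apply this to each $R/I_n$ and obtain a finitely generated $L'\subseteq L$ with $L\subseteq L'+I_n$ for all $n$. Write $L=L'\oplus L''$. By purity, $L''=L''I_n$ for all $n$. So $L''\subseteq\bigcap_nI_n\subseteq J(R)=0$, which proves the claim.

Now let $\alpha>0$, and let $U/S_\alpha$ be a minimal right ideal of $R/S_\alpha$, with $U=eR+S_\alpha$ and $e^2=e$. The right ideal $eS_\alpha$ is not finitely generated, since otherwise it would have a simple complement in $eR$, not contained in $S_1$. By the claim, there is a countable set $C(\alpha,U)\subseteq eS_\alpha$ which lies in no finitely generated submodule of $eS_\alpha$, and hence in none of $S_\alpha$.

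This set determines the pair $(\alpha,U)$. Indeed, if it also arises from $\alpha',U',e'$, then it lies in the finitely generated right ideal $P=eR\cap e'R$. So $P$ is contained in $S_{\alpha+1}\cap S_{\alpha'+1}$, but neither in $S_\alpha$ nor in $S_{\alpha'}$. Thus $\alpha=\alpha'$ and $U=P+S_\alpha=U'$.

It follows by induction that $|S_\alpha|\le\lambda$ for all $\alpha<\lambda^+$. Suppose that none of these ideals is $R$. For each $\alpha<\lambda^+$ of cofinality $\omega_1$, choose a pair $(\alpha,U_\alpha)$. Then $C(\alpha,U_\alpha)\subseteq S_\beta$ for some $\beta<\alpha$. By Fodor's Lemma, one $\beta$ serves for $\lambda^+$ of these $\alpha$. But $S_\beta$ has at most $\lambda$ countable subsets, a contradiction.
\end{proof}

A single induction will handle the following two situations.

\begin{definition}\label{adm}
Let $\II=(I_n\mid n<\omega)$ be a sequence of ideals of $R$. The pair $(R,\II)$ is \emph{admissible} if one of the following holds.
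\begin{enumerate}
\item[(A)] All the $I_n$ equal one ideal $I\subseteq\Soc(R_R)$ with $I\cap J(R)=0$. Each homogeneous component of $I$ either has cardinality $\le\cc$, or is a simple artinian ring direct factor of $R$.
\item[(B)] $R$ is semiartinian and regular, its primitive factors have cardinality $\le\cc$, and $\II$ is a Loewy cover.
\end{enumerate}
A module $M$ is \emph{$\II$-projective} if, for each $n$, the $R/I_n$-module $M/MI_n$ is projective and every homomorphism $M\to R/I_n$ lifts to $R$.
\end{definition}

In case (A), a finitely generated submodule $L$ of $I$ has finite length and meets $J(R)$ trivially. So the projection of $R$ onto some semisimple factor module is injective on $L$, and $L$ is a direct summand of $R$. Hence $I$ is a direct sum of projective simple modules. Moreover, each $a\in I$ satisfies $a=ara$ for some $r\in R$. Thus the ideals $I_n$ are pure in both cases.

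\begin{lemma}\label{reduce}
Let $(R,\II)$ be admissible, $\kappa$ an infinite cardinal, and $M$ a $\le\kappa$-generated $\II$-projective module.
\begin{enumerate}
\item If $\kappa=\aleph_0$, then $M$ is projective.
\item There are an admissible pair $(R',\II')$ with $|R'|\le\kappa^{\aleph_0}$ and a $\le\kappa$-generated $\II'$-projective $R'$-module $M'$, such that $M$ is projective if $M'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case} (A). The cokernel $P$ of the map $q$ in \eqref{eil} satisfies $P=PI$, so it is projective. We may therefore replace $M$ by the image of $q$, and assume that $M=F/K$ with $K\subseteq FI$.

Let $X\subseteq\kappa$ be finite. Lifting the map $M\to F_X/F_XI$, we get $h:F\to F_X$ such that $h(K)=0$ and $(1-h)(F_X)\subseteq F_XI$. So $K\cap F_X$ lies in the finitely generated semisimple module $(1-h)(F_X)$, and is itself finitely generated. In particular, $K$ is $\le\kappa$-generated.

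(1) Let $M_n$ be the image of $F_{\{0,\dots,n-1\}}$ in $M$. Then $M_{n+1}/M_n\cong R/L$, where $L\subseteq I$ is the projection of $K\cap F_{\{0,\dots,n\}}$ to the last coordinate. As $L$ is finitely generated, $R/L$ is projective. Hence so is $M$.

(2) Closing off in $\omega$ steps, we find a subring $R'$ of cardinality $\le\kappa^{\aleph_0}$ which contains the coordinates of a generating set of $K$ and has the following property. Suppose that some element of $I'=I\cap R'$ has a non-zero coordinate in the homogeneous component $H$ of $I$. Then either $|H|\le\cc$ and $H\subseteq R'$, or $H$ is a simple artinian direct factor of $R$ and $H\cap R'$ is a simple artinian subring with the same unit. (In the latter case, we put a full set of matrix units of $H$ into $R'$ and close the corner division ring under inverses.)

Now $I'$ is the direct sum of the ideals $H\cap R'$ for these $H$. Since $xH=xR$ for $x\in H$, the $R'$-submodules of a component $H\subseteq R'$ are just its $R$-submodules, and the non-zero ones contain non-zero idempotents. It follows that $R'$ and $I'$ satisfy (A). There is an $R'$-linear retraction $\rho:I\to I'$. It is the identity on the components contained in $R'$, a retraction of modules over the simple artinian ring $H\cap R'$ on the remaining components considered above, and zero on all others.

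Put $F'=R'^{(\kappa)}$, $K'=K\cap F'\subseteq F'I'$ and $M'=F'/K'$. Then $M\cong M'\otimes_{R'}R$, and $M'/M'I'$ is free over $R'/I'$. Let $g:M'\to R'/I'$ be induced by $\varphi:F'\to R'$. The extension $\varphi:F\to R$ induces a map $M\to R/I$, which lifts. So there is $\sigma:F\to I$ agreeing with $\varphi$ on $K$. Since $\varphi(K')\subseteq I'$, the map $\varphi-\rho\sigma:F'\to R'$ vanishes on $K'$. It induces a lifting of $g$, as required.

\smallskip
\emph{Case} (B). We first show that each finitely generated submodule $N$ of $M$ is projective (compare \cite[Corollary 1.6]{T3}); this will prove (1). For each $n$, the module $N/NI_n$ is a direct summand of $M/MI_n$, so $N$ is $\II$-projective. Each maximal right ideal $\mathfrak m$ contains some $I_n$. Hence each map $N\to R/\mathfrak m$ lifts to $R/I_n$, and then to $R$.

We prove that every finitely generated $N$ with this last lifting property is projective, by induction on the least $\gamma$ with $N=NS_\gamma$. If $N\ne0$, then $\gamma=\beta+1$, and $N/NS_\beta$ is a finite direct sum of simple modules. Lifting the projections onto them gives $h:N\to R^k$ with $\Ker h\subseteq NS_\beta$. The image of $h$ is projective, so $\Ker h$ is a direct summand of $N$. It is finitely generated, inherits the lifting property, and equals $(\Ker h)S_\beta$. By induction it is projective, and so is $N$.

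(2) By what we have just proved, $M$ is $\le\kappa$-presented. So $M\cong M_0\otimes_{R_0}R$ for a regular subring $R_0$ of cardinality $\le\kappa$ and an $R_0$-module $M_0$. Choose at most $\kappa$ primitive ideals whose intersection $\mathfrak a$ meets $R_0$ trivially. Put $R'=R/\mathfrak a$, $I'_n=(I_n+\mathfrak a)/\mathfrak a$ and $M'=M/M\mathfrak a$. The pair $(R',\II')$ satisfies (B). Each map $M\to R/(I_n+\mathfrak a)$ lifts to $R/I_n$ and then to $R$, so $M'$ is $\II'$-projective. If $M'\cong M_0\otimes_{R_0}R'$ is projective, then so are $M_0$ and $M$, by Lemma \ref{descent}.

Each homogeneous component $H$ of $\Soc R'$ is a minimal ideal. So it meets the image $\mathfrak p$ of one of the chosen primitive ideals trivially. Then $|H|\le\cc$, and the prime ideal $\mathfrak p$ contains all the other components. Thus $|\Soc R'|\le\kappa\cdot\cc$, and Lemma \ref{size} gives $|R'|\le\kappa^{\aleph_0}$.
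\end{proof}

\section{The consistency of the testing property}\label{cons}

Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-filtration} of a set $A$ is a continuous increasing chain $(A_\alpha\mid\alpha<\kappa)$ of subsets of cardinality $<\kappa$ with union $A$. We use the Weak Diamond in the following form, which holds under V = L (see \cite[Lemma VI.1.7]{EM} and \cite[Theorem 18.12]{GT}).

\begin{definition}
$\Phi$ is the following assertion. Let $\kappa$ be regular uncountable, $E\subseteq\kappa$ stationary, and $(A_\alpha)$ a $\kappa$-filtration of a set $A$. For each $\alpha\in E$, let $c_\alpha$ assign $0$ or $1$ to each function $A_\alpha\to\kappa$. Then there is $d:E\to2$ such that, for each $x:A\to\kappa$, the set $\{\alpha\in E\mid c_\alpha(x\res A_\alpha)=d(\alpha)\}$ is stationary.
\end{definition}

We also need this case of Shelah's Singular Compactness Theorem \cite[Theorem 7.29]{GT}.

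\begin{theorem}\label{sct}
Let $\kappa$ be a singular cardinal and $M$ a $\le\kappa$-generated module. Assume that for each regular uncountable $\mu<\kappa$, there is a family of $<\mu$-generated projective submodules of $M$ which contains $0$, is closed under unions of well-ordered chains of length $<\mu$, and contains a superset of each subset of $M$ of cardinality $<\mu$. Then $M$ is projective.
\end{theorem}

The next lemma isolates the prediction argument of \cite[Theorem 3.3]{T1} and \cite[Theorem 3.2]{T3}. A coding removes the need for CH.

\begin{lemma}\label{wd}
Assume $\Phi$. Let $\kappa$ be regular uncountable, $|R|\le\kappa^{\aleph_0}$, and $I$ an ideal of $R$. Let $(G_\alpha)$ be a $\kappa$-filtration of a generating set $G$ of a module $M$, and let $M_\alpha$ be generated by $G_\alpha$. Assume that each map $M\to R/I$ lifts, and that each map $M_\alpha\to R/I$ extends to $M$. Then there is a club $C\subseteq\kappa$ such that each map $M_\beta/M_\alpha\to R/I$ lifts whenever $\alpha\in C$ and $\alpha<\beta<\kappa$.
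\end{lemma}
\begin{proof}
Otherwise, the set $E$ of those $\alpha$ for which the conclusion fails for some $\beta$ is stationary. By the extension property, it then fails for all larger $\beta$. After restricting the filtration to a club and reindexing, we may assume that it fails for $\beta=\alpha+1$ whenever $\alpha\in E$. For $\alpha\in E$, fix $f_\alpha:M_{\alpha+1}\to R/I$ which vanishes on $M_\alpha$ but has no lifting that vanishes on $M_\alpha$.

For each $\alpha<\kappa$ and each $g:M_\alpha\to R/I$, fix an extension $g^0$ of $g$ to $M_{\alpha+1}$. If $\alpha\in E$, put $g^1=g^0+f_\alpha$. Let $\pi:R\to R/I$ be the projection. Given $\alpha\in E$ and $x:M_\alpha\to R$, the maps $(\pi x)^0$ and $(\pi x)^1$ cannot both have liftings extending $x$, for the difference of these would be a lifting of $f_\alpha$ vanishing on $M_\alpha$. Choose $c_\alpha(x)=i$ so that $(\pi x)^i$ has no such lifting.

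Identify the set $R$ with a set of functions $\omega\to\kappa$. Then $x$ is coded by a function $G_\alpha\times\omega\to\kappa$. So $\Phi$, applied to $A=G\times\omega$, gives $d:E\to2$ such that each homomorphism $x:M\to R$ satisfies $c_\alpha(x\res M_\alpha)=d(\alpha)$ for some $\alpha\in E$. Put $d(\alpha)=0$ for $\alpha\notin E$.

Define $g_\alpha:M_\alpha\to R/I$ by $g_0=0$ and $g_{\alpha+1}=(g_\alpha)^{d(\alpha)}$, taking unions at limits. Let $x$ be a lifting of $\bigcup_\alpha g_\alpha$, and take $\alpha\in E$ as above. Then $x\res M_{\alpha+1}$ lifts $(g_\alpha)^{d(\alpha)}$ and extends $x\res M_\alpha$. This contradicts the definition of $c_\alpha$.
\end{proof}

\begin{lemma}\label{induction}
Assume $\Phi$. If $(R,\II)$ is admissible, then every $\II$-projective module is projective.
\end{lemma}
\begin{proof}
We argue by induction on the number $\kappa$ of generators of an $\II$-projective module $M$, for all admissible pairs at once. Lemma \ref{reduce}(1) settles the case $\kappa\le\aleph_0$. Let $\kappa$ be uncountable. By Lemma \ref{reduce}(2), we may assume that $|R|\le\kappa^{\aleph_0}$.

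For each $n$, fix a decomposition of $M/MI_n$ into countably generated summands. Call a submodule $N\subseteq M$ \emph{adapted} if, for each $n$, its image in $M/MI_n$ is a sum of some of these summands. Adapted submodules are closed under unions of chains. Each subset of $M$ of infinite cardinality $\mu$ lies in a $\le\mu$-generated adapted submodule, obtained by closing off in $\omega$ steps.

By purity, the image of $N$ in $M/MI_n$ is isomorphic to $N/NI_n$. So if $N$ is adapted, then each map $N\to R/I_n$ extends to $M$, and $N$ is $\II$-projective. By the inductive hypothesis, all $<\kappa$-generated adapted submodules are projective. If $\kappa$ is singular, Theorem \ref{sct} now shows that $M$ is projective.

If $\kappa$ is regular, choose a $\kappa$-filtration $(G_\alpha)$ of a generating set of $M$ such that each $G_\alpha$ generates an adapted submodule $M_\alpha$. For $\alpha<\beta$, the module $M_\beta/(M_\alpha+M_\beta I_n)$ is projective over $R/I_n$. Apply Lemma \ref{wd} to each $I_n$, and let $C$ be the intersection of the resulting clubs. For $\alpha<\beta$ in $C$, the module $M_\beta/M_\alpha$ is $\II$-projective and $<\kappa$-generated, and hence projective. So is $M_{\min C}$. Therefore $M$ is projective.
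\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Assume $\Phi$. A right semiartinian ring $R$ is right testing in each of the following cases.
\begin{enumerate}
\item $R$ has finite Loewy length, and each primitive factor of $R$ is artinian or has cardinality $\le\cc$.
\item $R$ is regular and has a Loewy cover, and its primitive factors have cardinality $\le\cc$.
\item $R$ is regular and right hereditary, and its primitive factors are artinian of cardinality $\le\cc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be $R$-projective.

(1) We use induction on the Loewy length, starting from the zero ring. By the inductive hypothesis, $M/MS_1$ is projective over $R/S_1$. Put $N=S_1\cap J(R)$, $\bar R=R/N$ and $I=S_1/N$. Then $N^2=0$, the $\bar R$-module $I$ is semisimple, and $I\cap J(\bar R)=0$.

Let $H$ be a homogeneous component of $I$. It is an ideal of $\bar R$. Let $\mathfrak p$ be the annihilator of its simple submodules. A minimal right ideal contained in $H\cap\mathfrak p$ would have square zero, and so lie in $J(\bar R)$. Hence $H$ embeds as an ideal into $\bar R/\mathfrak p$. So either $|H|\le\cc$, or $\bar R/\mathfrak p$ is simple artinian and $\bar R=H\oplus\mathfrak p$. Thus $\bar R$ and $I$ satisfy (A). By Lemma \ref{induction}, $M/MN$ is projective over $\bar R$. By Lemma \ref{nil}, $M$ is projective.

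(2) Let $\II=(I_n)$ be a Loewy cover. By part (1), each $M/MI_n$ is projective over $R/I_n$. So $M$ is $\II$-projective, and Lemma \ref{induction} applies.

(3) This follows from part (2) and Lemma \ref{hered}.
\end{proof}

Part (1) applies, for example, to the non-hereditary rings of Loewy length $3$ built from almost disjoint families in \cite[Example 3.8]{T2}. Part (3) applies to the Boolean rings whose spectra arise from a point by taking one-point compactifications of topological sums, repeatedly and transfinitely. Their Loewy lengths are unbounded.

\begin{corollary}\label{undec}
A non-right perfect ring as in Theorem \ref{main} is right testing under V = L, and is not right testing under SUP. In particular, the statement `all commutative semiartinian rings of finite Loewy length are testing' is independent of ZFC + GCH.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with the consequence of SUP recalled in the Introduction.
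\end{proof}

\section{The existence of non-testing rings}\label{limits}

We first show that in Theorem \ref{main}, neither the finiteness of the Loewy length in (1) nor the Loewy cover in (2) can be omitted. The space in (b) below is constructed by the method of Ostaszewski \cite{O} and de Caux \cite{C}.

\begin{example}\label{top}
Let $Y$ be the set $\omega_1$ with a topology that refines the order topology, has a base of compact open sets, and in which any two uncountable closed sets meet. Let $R$ be the ring of continuous $\mathbb F_2$-valued functions on the one-point compactification of $Y$. Since $Y$ is scattered, the Boolean ring $R$ is semiartinian. We claim that the ideal $I$ of all functions with compact support in $Y$ is $R$-projective, but not projective.

If $I$ were projective, then $Y$ would be a disjoint union of compact open sets. These are countable, so $Y$ would split into two uncountable clopen sets, which is impossible.

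Each factor ring of $R$ is the ring of continuous functions on a closed subset $Z$ of the compactification. A homomorphism from $I$ into it is restriction to $Z$, followed by multiplication by a continuous function $u:Z\cap Y\to\mathbb F_2$. To lift it, we only need to extend $u$ continuously to $Y$. One of the disjoint closed sets $u^{-1}(0)$ and $u^{-1}(1)$ lies in a countable clopen interval $[0,\alpha]$. Partition this interval into compact open sets, each meeting at most one of the two. The extension is then immediate, and the claim follows.

(a) The order topology has the required properties. So in ZFC, there is a non-testing Boolean ring of Loewy length $\omega_1+1$.

(b) Assume V = L, and let $(A_\alpha,B_\alpha)_{\alpha<\omega_1}$ be a $\diamondsuit$-sequence for pairs of subsets of $\omega_1$. We define sets $W_\alpha\subseteq[0,\alpha]$ and natural numbers $h(\alpha)$ by recursion. Suppose that $\alpha$ is a limit ordinal, that $A_\alpha$ and $B_\alpha$ are cofinal subsets of $\alpha$, and that $h$ is bounded on their union. Choose $\beta_0<\beta_1<\cdots$ with supremum $\alpha$, alternately from $A_\alpha$ and $B_\alpha$, and put
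\[
W_\alpha=\{\alpha\}\cup\bigcup_{j\ge1}\bigl(W_{\beta_j}\cap(\beta_{j-1},\beta_j]\bigr),\qquad h(\alpha)=1+\max_jh(\beta_j).
\]
Otherwise, put $W_\alpha=\{\alpha\}$ and $h(\alpha)=0$. As basic neighbourhoods of $\alpha$, take the intersections of $W_\alpha$ with the clopen intervals containing $\alpha$. By induction, they are compact and open, and $h(\beta)<h(\alpha)$ for all $\beta\in W_\alpha\setminus\{\alpha\}$. So each point of $Y$ has finite Cantor--Bendixson rank.

Any two uncountable sets have uncountable subsets $A$ and $B$ on each of which $h$ is constant. For some limit $\alpha$, the sets $A\cap\alpha=A_\alpha$ and $B\cap\alpha=B_\alpha$ are cofinal in $\alpha$. Then $\alpha$ lies in the closures of both $A$ and $B$. Hence $R$ is not testing. Its Loewy length is at most $\omega+1$, and so equals $\omega+1$ by Theorem \ref{main}(1).
\end{example}

The next example shows that $\cc$ cannot be replaced by $\cc^+$ in Theorem \ref{main}(1) or (2).

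\begin{example}\label{large}
Assume V = L. Let $E$ be the set of all countable limits of limit ordinals. Let $V$ be an $\mathbb F_2$-space with a basis consisting of vectors $v_n$ and $v_{\delta,n}$ ($\delta\in E$, $n<\omega$). Let $S$ be the set of all finite rank operators on $V$, acting on the left, and put $R=\mathbb F_2+S$. This is a regular ring with socle $S$, Loewy length $2$, and cardinality $2^{\aleph_1}=\cc^+$. We claim that it is not right testing.

The principle $\diamondsuit^*$ provides countable sets $\mathcal A_\delta$ of functions $\delta\to\mathbb F_2$ such that each $a:\omega_1\to\mathbb F_2$ satisfies $a\res\delta\in\mathcal A_\delta$ for all $\delta$ in a club. For $\delta\in E$, the pigeonhole principle gives ordinals $\eta_\delta(0)<\eta'_\delta(0)<\eta_\delta(1)<\eta'_\delta(1)<\cdots$ with supremum $\delta$ and the following properties. The ordinal $\eta_\delta(n)$ is a limit ordinal plus $n$, and each member of $\mathcal A_\delta$ takes equal values at $\eta_\delta(n)$ and $\eta'_\delta(n)$ for almost all $n$.

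Fix a non-zero functional $\ell$ on $V$, and let $\hat v\in S$ be the operator $w\mapsto\ell(w)v$. Let $M$ be the module with generators $x_\xi$ ($\xi<\omega_1$) and $y_\delta$ ($\delta\in E$), and relations
\[
y_\delta\hat v_n=(x_{\eta_\delta(n)}-x_{\eta'_\delta(n)})\hat v_{\delta,n}.
\]
Let $M_\delta$ be generated by the $x_\xi$ and $y_\xi$ with $\xi<\delta$. The annihilator of $y_\delta+M_\delta$ is $\sum_n\hat v_nR$, which is not finitely generated. So $M/M_\delta$ is not projective for any $\delta\in E$. But if $M$ were projective, then $M_\delta$ would be a direct summand for all $\delta$ in a club. Thus $M$ is not projective.

All subfactors of $S$ are projective. So, as in \cite[Lemma 2.4(1)]{T1}, $R$-projectivity will follow once we lift each $g:M\to R/S=\mathbb F_2$. Put $a_\xi=g(x_\xi)$, $b_\delta=g(y_\delta)$ and $t_{\delta,n}=a_{\eta_\delta(n)}-a_{\eta'_\delta(n)}$. The set $D$ of all $\delta\in E$ with $t_{\delta,n}\ne0$ for infinitely many $n$ is disjoint from a club. Only countably many elements of $D$ lie between two consecutive points of this club, or below its first point. So we can choose $n_\delta<\omega$ such that the sets $\{\eta_\delta(n)\mid n\ge n_\delta\}$ ($\delta\in D$) are pairwise disjoint, and $t_{\delta,n}=0$ whenever $\delta\notin D$ and $n\ge n_\delta$. Define operators $s_\xi$ by
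\[
s_\xi v_{\delta,n}=b_\delta v_n-t_{\delta,n}v_{\delta,n}\quad\text{if }\xi=\eta_\delta(n)\text{ and }n\ge n_\delta,
\]
and as zero on the other basis vectors. Since $\xi$ determines $n$, each $s_\xi$ has rank $\le2$. For $r_\xi=a_\xi+s_\xi$ and $n\ge n_\delta$, we have $(r_{\eta_\delta(n)}-r_{\eta'_\delta(n)})v_{\delta,n}=b_\delta v_n$. Hence there is $r'_\delta\in b_\delta+S$ such that $r'_\delta v_n=(r_{\eta_\delta(n)}-r_{\eta'_\delta(n)})v_{\delta,n}$ for all $n$. The assignments $x_\xi\mapsto r_\xi$ and $y_\delta\mapsto r'_\delta$ define a lifting of $g$.
\end{example}

We finish with a converse to Theorem \ref{main}(3) for commutative rings, proved in ZFC.

\begin{lemma}\label{pattern}
Let $R$ be a commutative hereditary regular ring.
\begin{enumerate}
\item All factor rings of $R$ are hereditary, and $R$ has at most $|R|^{\aleph_0}$ maximal ideals.
\item Let $D$ be a countably infinite set, $d_k$ ($k\in D$) orthogonal idempotents, $a_k\in R$ and $0\ne b_k\in Rd_k$. Then there is $T\subseteq D$ such that no $z\in R$ satisfies $zd_k=a_kd_k+b_k$ for all $k\in T$ and $zd_k=a_kd_k$ for all $k\in D\setminus T$.
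\end{enumerate}
\end{lemma}
\begin{proof}
(1) For ideals $I\subseteq L$, the module $L/I=L/LI$ is projective over $R/I$. A non-principal maximal ideal $\mathfrak m$ is an infinite direct sum of non-zero ideals generated by idempotents. Choose a countably infinite set of these idempotents. The elements annihilating almost all of them form a proper ideal containing $\mathfrak m$, so this set determines $\mathfrak m$.

(2) Suppose that each $T$ has a solution $z_T$. Choose maximal ideals $\mathfrak m_k$ with $b_k\notin\mathfrak m_k$, and let $\bar R$ be the image of $R$ in $\prod_{k\in D}R/\mathfrak m_k$. The ring $\bar R$ is hereditary and contains no uncountable direct sum of non-zero ideals. So all its ideals are countably generated. However, the image of $z_T-z_\emptyset$ has support $T$. As $T$ runs over an uncountable almost disjoint family of infinite sets, these images generate an ideal that is not countably generated.
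\end{proof}

The diagonalization in the next proof is modelled on van Douwen's construction of refinements of the real line \cite{D}.

\begin{theorem}\label{converse}
Each commutative hereditary testing ring $R$ of cardinality $\le\cc$ is semiartinian and regular.
\end{theorem}
\begin{proof}
Annihilators of elements of $R$ are generated by idempotents. So $R$ is reduced, and its minimal primes are pure. If $R$ is not regular, it has a minimal prime $\mathfrak p$ which is not maximal. Let $Q$ be the quotient field of $R/\mathfrak p$. By purity, the image of any map $Q\to R/I$ embeds into the cyclic $R/\mathfrak p$-module $R/(I+\mathfrak p)$. This image is divisible, and hence zero (compare \cite[Lemma 2.1]{T1}). Thus $Q$ is $R$-projective, but not projective.

So assume that $R$ is regular and not semiartinian. We will construct a non-projective $R$-projective module.

Let $A$ be the ring of locally constant integer-valued functions on the Cantor set $2^\omega$. For a finite binary sequence $t$, let $[t]$ be the set of its infinite extensions and $e_t\in A$ the characteristic function of $[t]$. Modulo the union $S$ of its socle sequence, $R$ is non-zero and has zero socle. So each idempotent outside $S$ is a sum of two orthogonal idempotents outside $S$. Repeated splitting of $1$ makes $R$ an $A$-algebra in which all the $e_t$ are non-zero.

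For $p\in2^\omega$ and $k<\omega$, put $d_{p,k}=e_{p\res k}-e_{p\res(k+1)}$. This is $e_t$ for some $t$ of length $|t|=k+1$, and the supports of the $d_{p,k}$ ($k<\omega$) partition $2^\omega\setminus\{p\}$. Let $x_n$ be the $n$th unit vector of $A^\omega$. For a submodule $N\subseteq A^\omega$, let $N^{[k]}$ consist of the elements of $N$ whose first $k$ coordinates vanish.

\smallskip
\emph{Step 1: the construction.} A \emph{task} consists of the following data:
\begin{itemize}
\item a non-empty perfect set $B\subseteq2^\omega$;
\item an intersection $\mathfrak b$ of countably many maximal ideals of $R$, and elements $a_n\in R/\mathfrak b$ ($n<\omega$);
\item elements $w_t\in(A^\omega)^{[|t|]}e_t$ and $0\ne b_t\in(R/\mathfrak b)e_t$, for each $t$ with $[t]\cap B\neq\emptyset$.
\end{itemize}
By Lemma \ref{pattern}(1), there are $\cc$ tasks. Assign them to the even ordinals below $\cc$ so that each occurs cofinally often. Fix also a well-ordering of $2^\omega$ of type $\cc$.

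By recursion on $\alpha<\cc$, we choose distinct points $p_\alpha\in2^\omega$ and elements
\[
y_\alpha=\sum_{k<\omega}(x_k+u_k)d_{p_\alpha,k}\in A^\omega,\qquad u_k\in N_\alpha^{[k+1]},
\]
where $N_\alpha$ is generated by all the $x_n$ and the $y_\beta$ with $\beta<\alpha$. The sum is finite in each coordinate.

Suppose that $\alpha$ is even and that all the $w_t$ of its task lie in $N_\alpha$. Choose an unused point $p=p_\alpha\in B$. Write $d_{p,k}=e_{t(k)}$. As $B$ is perfect, the set $D=\{k\mid[t(k)]\cap B\ne\emptyset\}$ is infinite. Apply Lemma \ref{pattern}(2) to $R/\mathfrak b$ and the elements $d_{p,k}$, $a_k$, $b_{t(k)}$ ($k\in D$), obtaining $T\subseteq D$. Put $u_k=w_{t(k)}$ for $k\in T$, and $u_k=0$ otherwise.

At all other stages, let $p_\alpha$ be the first unused point, and let all $u_k$ be $0$. There are $\cc$ such stages, so every point gets used. Put $N=\bigcup_\alpha N_\alpha$.

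\smallskip
\emph{Step 2: decompositions of $N$.} Fix $p=p_\alpha$. For each $m\in N$, there is $k$ such that
\begin{equation}\label{local}
me_{p\res k}\in y_\alpha A+\sum_nx_nA,\qquad\text{and }me_{p\res k}\in\sum_nx_nA\ \text{ if }m\in N_\alpha.
\end{equation}
This follows by induction on the generators. Indeed, if $\beta\ne\alpha$, then $p$ is in the support of some $d_{p_\beta,j}$, and $y_\beta d_{p_\beta,j}\in N_\beta$. We claim that
\begin{equation}\label{split}
N=y_\alpha A\oplus\bigoplus_nx_ne_{p\res(n+1)}A\oplus\bigoplus_kN^{[k+1]}d_{p,k},\qquad y_\alpha A\cong A.
\end{equation}
Put $d=d_{p,k}$. Then $e_{p\res(n+1)}d$ equals $d$ for $n<k$, and $0$ for $n\ge k$. Also, the first $k+1$ coordinates of $y_\alpha d$ are $0,\dots,0,d$. So $Nd$ is the direct sum of $N^{[k+1]}d$ and the free $Ad$-module with basis $x_0d,\dots,x_{k-1}d,y_\alpha d$. Together with \eqref{local}, this shows that the terms in \eqref{split} generate $N$. Multiplying a relation among them by each $d_{p,k}$ proves the rest of the claim, since only $0\in A$ is annihilated by all the $d_{p,k}$.

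Let $\lambda_\alpha:N\to A$ be the coefficient of $y_\alpha$ in \eqref{split}. It vanishes on $x_ne_{p\res(n+1)}$. So by \eqref{local}, it maps $N_\alpha$ into the ideal $\sum_kd_{p,k}A$.

\smallskip
\emph{Step 3: $M=N\otimes_AR$ is $R$-projective.} Call an $A$-homomorphism \emph{trivial} if it factors through a projective $A$-module. By adjunction, it suffices to show that each $\varphi:N\to R/I$ is trivial, where $I$ is an ideal of $R$. Suppose that $\varphi$ is not, and let $B$ be the set of all $p$ such that no $\varphi e_{p\res k}$ is trivial. This set is closed. By compactness, $\varphi e$ is trivial for each idempotent $e\in A$ whose support misses $B$. So $B\ne\emptyset$.

If $[p\res j]\cap B=\{p\}$, then $\varphi e_{p\res j}d_{p,k}$ is trivial for all $k$. The first two terms in \eqref{split} are projective, so $\varphi e_{p\res j}$ is trivial, contrary to $p\in B$. Thus $B$ is perfect.

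Let $[t]$ meet $B$. Then $\varphi e_t$ is not trivial. As $N=\bigoplus_{n<|t|}x_nA\oplus N^{[|t|]}$, there is $w_t\in N^{[|t|]}e_t$ with $\varphi(w_t)\ne0$. Choose a maximal ideal containing $I$ modulo which $\varphi(w_t)$ is non-zero. Let $\mathfrak b$ be the intersection of these ideals over all such $t$, and $\bar\varphi:N\to R/\mathfrak b$ the induced map. With $a_n=\bar\varphi(x_n)$ and $b_t=\bar\varphi(w_t)$, we obtain a task. Since $\cc$ has uncountable cofinality, this task occurs at a stage $\alpha$ at which all the $w_t$ lie in $N_\alpha$. Then $z=\bar\varphi(y_\alpha)$ contradicts the choice of $T$ at that stage.

\smallskip
\emph{Step 4: $M$ is not projective.} For each $t$, choose a maximal ideal of $R$ not containing $e_t$. Let $\bar R$ be the factor of $R$ by their intersection, and suppose that $\bar M=N\otimes_A\bar R$ is projective over $\bar R$.

Let $\Delta$ be the set of all $\alpha$ such that some $0\ne r_\alpha\in\bar R$ is annihilated by all the $d_{p_\alpha,k}$. Then $r_\alpha=r_\alpha e_{p_\alpha\res k}$ for all $k$, so $r_\alpha r_\beta=0$ for distinct $\alpha,\beta\in\Delta$. As $\bar R$ embeds into a countable product of fields, $\Delta$ is countable.

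Since $y_\alpha d_{p_\alpha,k}\in N_\alpha$, induction on $\alpha$ shows that a map $N\to\bar R$ is zero if it vanishes on all the $x_n$ and on the $y_\alpha$ with $\alpha\in\Delta$. The images of these elements lie in a countably generated direct summand of $\bar M$. Its complement is projective and has no non-zero map to $\bar R$, so it is zero. Hence $\bar M$ is generated by the image of some $N_\alpha$. The epimorphism $\lambda_\alpha\otimes\bar R:\bar M\to\bar R$ therefore has its image in $\sum_kd_{p_\alpha,k}\bar R$. But this ideal is proper, because all the $e_{p_\alpha\res k}$ are non-zero in $\bar R$. So neither $\bar M$ nor $M$ is projective.
\end{proof}

\begin{corollary}\label{boundary}
Let $R$ be a commutative hereditary ring of cardinality $\le\cc$.
\begin{enumerate}
\item If $R$ is artinian, then it is testing.
\item If $R$ is semiartinian but not artinian, then it is testing under $\Phi$, and not testing under SUP.
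\item If $R$ is not semiartinian, then it is not testing.
\end{enumerate}
\end{corollary}
\begin{proof}
If $R$ is semiartinian, then it is reduced and all its primes are maximal. So it is regular, and it is perfect only if it is semisimple. Now (1) is clear, (2) follows from Theorem \ref{main}(3) and Corollary \ref{undec}, and (3) from Theorem \ref{converse}.
\end{proof}

\end{document}
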